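\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,cite}

\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}
\newcommand{\bbR}{{\mathbb{R}}}

\begin{document}
\title[Blow up for 2D Euler via Circulation]
{Blow up for the 2D Euler Equation on the Double Stadium \\ via Conservation of Circulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kiselev and Zlato\v s showed that on a certain planar domain with two interior cusps, the vorticity of an ideal fluid can become discontinuous in finite time. We give a simpler proof of their theorem, in which conservation of circulation and compactness replace all the estimates on the Green's function and on the location of the vorticity.
\end{abstract}

\maketitle

\section{Introduction} \label{S1}

Let $D\subseteq\bbR^2$ be a bounded simply connected domain. The vorticity $\omega$ of an ideal fluid in $D$ obeys the 2D Euler equation
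\begin{equation}\label{1.1}
\omega_t+u\cdot\nabla\omega = 0, \qquad \omega(0,\cdot)=\omega_0.
\end{equation}
We write the Biot-Savart law for the velocity $u$ in terms of the stream function $\psi$, keeping the sign convention of \cite{KZ}:
\begin{equation}\label{1.2}
u=(-\partial_{x_2}\psi,\partial_{x_1}\psi), \qquad -\Delta\psi=\omega \ \text{ in } D, \qquad \psi=0 \ \text{ on } \partial D.
\end{equation}

Nothing blows up when $\partial D$ is smooth. Smooth solutions are then global, by the work of Wolibner \cite{Wol} and H\"older \cite{Hold}, although Kiselev and \v Sver\'ak \cite{KS} showed that $\nabla\omega$ may grow double-exponentially. Bounded initial vorticities give rise to unique global bounded weak solutions, by the theory of Yudovich \cite{Yud} (see also \cite[Chapter 2]{MP}). For smooth $D$ and $\omega_0\in C(\bar D)$, this theory includes the following two facts.
\begin{itemize}
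\item[(a)] The velocity $u$ is bounded and continuous on $\bbR\times\bar D$, and it is log-Lipschitz in $x\in\bar D$, uniformly in $t\in\bbR$.
\item[(b)] The flow, given by $\partial_t X(t;x)=u(t,X(t;x))$ and $X(0;x)=x$, consists of area-preserving homeomorphisms of $\bar D$ which map $\partial D$ onto itself. The vorticity is continuous on $\bbR\times\bar D$ and satisfies $\omega(t,X(t;x))=\omega_0(x)$.
\end{itemize}

Singular boundary points change the picture. Kiselev and Zlato\v s \cite{KZ} found a domain with two interior cusps on which initially smooth vorticities become discontinuous in finite time. Itoh, Miura, and Yoneda \cite{IMY} later obtained instantaneous loss of continuity at obtuse corners. Lacave and Zlato\v s \cite{LZ} showed that interior particles can reach a corner of angle greater than $\pi$ in finite time. For vorticities of one sign, such collisions were excluded on large classes of domains by Lacave \cite{Lac} and by Han and Zlato\v s \cite{HZ}, using lower bounds on $\psi$.

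The aim of this note is to simplify the proof of the result of \cite{KZ}. From now on, $D$ is the smooth stadium from that paper. It is obtained from
\[
\left[(-1,1)\times(0,2)\right]\cup B_1(-1,1)\cup B_1(1,1)
\]
by slightly modifying the two semicircles near their endpoints, so that the boundary becomes a $C^\infty$ Jordan curve. With $D^-$ the reflection of $D$ across the $x_1$-axis, the double stadium is
\[
D':=D\cup D^-\cup\left[(-1,1)\times\{0\}\right].
\]
As in \cite{KZ}, for bounded initial data that are odd in $x_2$, the unique odd-in-$x_2$ solution on $D'$ is the odd extension of the Yudovich solution on $D$.

\begin{theorem}[Kiselev and Zlato\v s \cite{KZ}]\label{T.1.1}
Assume that $\omega_0\in C(\bar D')$ is odd in $x_2$ and $\omega_0\ge0$ on $D$, and let $\omega$ be the odd-in-$x_2$ solution of \eqref{1.1} on $D'$. Then $\omega(t,\cdot)$ is continuous on $D'$ for every $t>0$ if and only if $\omega_0$ vanishes on $\partial D$.
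\end{theorem}

We take from \cite{KZ} the easy ``if'' part, the reduction of the converse to showing that a boundary particle reaches the origin, and the idea of using the Hopf Lemma. The main step there is a lower bound on the speed along $\partial D$. It is obtained by locating a fixed amount of vorticity in a smaller stadium, bounding the Green's function from below between two nested stadiums, solving an auxiliary Dirichlet problem on a ring, and comparing its solution with the Green's function.

None of these four steps is needed here. If the particle never arrived, some limit of the velocity fields would have a stagnation point on $\partial D$. By the Hopf Lemma that limit would vanish identically, which is impossible because the circulation around $\partial D$ is conserved. The compactness we use comes from (a), the bound that already underlies the existence and uniqueness of the solution.

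Pairing the Hopf Lemma with compactness is a familiar device in elliptic theory. A quantitative counterpart is the uniform Hopf inequality of Morel and Oswald (see Brezis and Cabr\'e \cite[Lemma 3.2]{BC}), which we do not use.

\medskip

{\it Remark.} The last paragraph of the proof excludes $u(t_k,x_k)\to0$ for arbitrary $(t_k,x_k)\in\bbR\times\partial D$. So we also recover the bound $\inf_{\bbR\times\partial D}|u|>0$ from \cite{KZ}, though without a formula for the constant.

\section{Proof of Theorem \ref{T.1.1}} \label{S2}

Recall the Hopf Lemma: {\it if $\phi\in C^1(\bar D)$ is superharmonic in $D$, vanishes on $\partial D$, and has $\nabla\phi(x)=0$ at some $x\in\partial D$, then $\phi\equiv0$.}\footnote{This is often stated for $\phi\in C^2(D)$, as in \cite[Lemma 3.4 and Theorem 3.5]{GT}, but the usual proof needs no second derivatives. If $\phi\not\equiv0$, then $\phi>0$ in $D$ by the strong minimum principle. Take a disc $B_r(z)\subseteq D$ with $x\in\partial B_r(z)$. For small $c>0$ we have $\phi(y)\ge c\ln(r/|y-z|)$ on the boundary of the annulus $r/2<|y-z|<r$, hence also inside it. Thus $|\nabla\phi(x)|\ge c/r$.}

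If $\omega_0$ vanishes on $\partial D$, then by (b) so does $\omega(t,\cdot)$ for each $t$. The odd extension of $\omega$ is therefore continuous on $\bbR\times\bar D'$.

Conversely, let $\omega_0(x_0)>0$ at a point $x_0\in\partial D$, so that also $\int_D\omega_0\,dx>0$. If $X(T;x_0)=0$ for some $T>0$, then (b) and oddness give $\omega(T,(0,h))\to\pm\omega_0(x_0)$ as $h\to0^\pm$. Hence $\omega(T,\cdot)$ is discontinuous at $0\in D'$, as required.

Suppose that there is no such $T$. Then for $t>0$ the particle $X(t;x_0)$ stays in the arc $\partial D\setminus\{0\}$, so its arclength coordinate on this arc is a bounded $C^1$ function of $t$. The mean value theorem on $[k,2k]$, for $k=1,2,\dots$, now yields times $t_k$ and points $x_k:=X(t_k;x_0)\in\partial D$ with $u(t_k,x_k)\to0$.

By \eqref{1.2}, (a), and the Arzel\`a-Ascoli theorem, along a subsequence we have $x_k\to x_*\in\partial D$ and $\psi(t_k,\cdot)\to\phi$ in $C^1(\bar D)$. Since $\omega\ge0$ on $D$, each $\psi(t_k,\cdot)$ is superharmonic, and hence so is $\phi$. Moreover, $\phi=0$ on $\partial D$ and $\nabla\phi(x_*)=0$, so $\phi\equiv0$ by the Hopf Lemma. With $n$ the outer unit normal to $\partial D$, it follows from (b) and the divergence theorem that
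\[
0<\int_D\omega_0\,dx=\int_D\omega(t_k,\cdot)\,dx=-\int_{\partial D}\partial_n\psi(t_k,\cdot)\,ds\longrightarrow 0.
\]
This contradiction proves the theorem. \qed

\end{document}
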